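\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathcal R}
\newcommand{\pa}{\partial}
\newcommand{\bpa}{\bar\partial}
\newcommand{\al}{\alpha}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\pv}{\mathrm{p.v.}\,}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Aharonov--Bohm Effect with $\delta$--type Interactions\\ on Finitely Many Solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spectral and scattering problem is solved for a quantum particle moving
among $N$ thin solenoids, for arbitrary positions, arbitrary non-integer
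fluxes and all self-adjoint boundary conditions. The number of negative
eigenvalues is the negative index of an explicit matrix. The eigenvalues, the
eigenstates and the scattering matrix are expressed through one $N\times N$
matrix function, which is characterized as the unique solution of a boundary
value problem for a matrix Painlev\'e equation.
\end{abstract}

\section{Introduction}

This paper extends the exact solution of the Aharonov--Bohm (A-B) problem with
a point interaction from one solenoid to any finite number of parallel
solenoids. Once the motion along the solenoids is separated, one is left with
the expression
\begin{equation}\label{formal}
(-i\nabla+\nabla\chi)^2,\qquad \chi(z)=\sum_{j=1}^N\al_j\arg(z-z_j),
\end{equation}
in the plane $z=re^{i\theta}$. The points $z_j$ are distinct. The fluxes are
not integers, so a gauge transformation brings them to $\al_j\in\,]0,1[$. The
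total flux $\beta=\sum\al_j$ may be an integer. The $\delta$--type
interactions enter as boundary conditions at the points $z_j$, and these are
labelled by the group $U(2N)$.

Two lines of earlier work are relevant. The first concerns $N=1$.
D\k{a}browski and \v S\v tov\'{\i}\v cek \cite{DS}, and independently Adami
and Teta \cite{AT}, described all self-adjoint extensions and computed their
bound states and scattering matrices; see also \cite{PR}. These computations
depend on separation of variables.

The second concerns $N\ge2$, where polar coordinates no longer help. Correggi
and Fermi \cite{CF} classified the extensions, proved that the wave operators
exist and are complete, and showed that there are at most $2N$ negative
eigenvalues. Their Krein matrix is defined through the Friedrichs resolvent
and is not evaluated. For the Friedrichs extension itself there are
multiple-scattering expansions \cite{St} and low-energy expansions
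\cite{CDY}, and Bogomolny \cite{B} expressed the amplitude for two solenoids
through a Painlev\'e transcendent.

Here we treat every $N$ and every extension, with no restriction on the
geometry or the energy. The Weyl (Krein) matrix is computed in closed form at
zero energy (Theorem~\ref{t1}). At the energy $-p^2$ it is determined by a
matrix $G(p)$, which is the only positive solution of
\begin{equation}\label{P}
(p\,G'G^{-1})'=p\,[G\bar ZG^{-1},Z],\qquad Z=\diag(z_1,\dots,z_N),
\end{equation}
obeying explicit conditions at $0$ and $\infty$ (Theorem~\ref{t2}). This
gives the exact number of negative eigenvalues and the eigenstates; the
positive spectrum is purely absolutely continuous (Theorem~\ref{t3}). The
whole scattering matrix is a trace involving the monodromy of one linear
$N\times N$ system of ordinary differential equations (Theorem~\ref{t4}). For
$N=1$ the results of \cite{DS} are recovered.

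Several ideas are borrowed. Deformation equations equivalent to (\ref{P}),
their derivation from Euclidean symmetry and the associated linear system go
back to Sato, Miwa and Jimbo \cite{SMJ}; they also occur in $tt^*$ geometry
\cite{Du}. The convexity argument for uniqueness is adapted from the theory
of Hermitian--Yang--Mills metrics \cite{Si}. Bergman kernels were used for the
zero-energy Weyl matrix of compact conical surfaces in \cite{HKK}, and
counting eigenvalues by a Weyl function is a standard method \cite{DM}.

\section{The family of Hamilton operators and their resolvents}

Let $\Omega=\C\setminus\{z_1,\dots,z_N\}$ and let $\tilde H$ be the closure of
(\ref{formal}) on $C_0^\infty(\Omega)$. We replace a wave function $\psi$ by
the multivalued function $u=e^{i\chi}\psi$ and call such functions
\emph{sections}. On sections, (\ref{formal}) acts as $-\Delta=-4\pa\bpa$,
where $\pa=\pa/\pa z$. Derivatives of sections are sections, and a product
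$\bar uv$ is single-valued. Scalar products are antilinear in the first
argument.

Phases are fixed by means of the section $\Pi=\prod(z-z_j)^{\al_j}$. Near
$z_j$ we put $w=z-z_j$. The sections $w^{\al_j}$ near $z_j$ and
$e^{i\beta\theta}$ near infinity are those for which
\[
\Pi=\rho_jw^{\al_j}(1+O(w)),\quad \rho_j=\prod_{l\ne j}|z_j-z_l|^{\al_l},
\qquad \Pi=r^\beta e^{i\beta\theta}(1+O(r^{-1})),
\]
and $\bar w^{-\al_j}=1/\overline{w^{\al_j}}$.

\subsection*{Boundary conditions}

Near $z_j$ a smooth gauge transformation removes the other solenoids, so the
local analysis of \cite{DS} applies; see also \cite{CF}. It gives the
following facts. For $u\in\mathcal D(\tilde H^*)$, the two critical angular
modes at $z_j$ have the form
\[
a_jw^{\al_j-1}+a_j'\bar w^{1-\al_j}+b_j\bar w^{-\al_j}+b_j'w^{\al_j}+o(|w|).
\]
Put $\Phi_1(u)=\binom ab$, $\Phi_2(u)=\binom{a'}{b'}$,
$\al=\diag(\al_j)$ and $D=\diag(1-\al,\al)$. The map $(\Phi_1,\Phi_2)$ is onto
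$\C^{4N}$, its kernel is $\mathcal D(\tilde H)$, and
\begin{equation}\label{green}
\langle u,\tilde H^*v\rangle-\langle\tilde H^*u,v\rangle=4\pi\{u,v\},\quad
\{u,v\}:=\Phi_1(u)^*D\Phi_2(v)-\Phi_2(u)^*D\Phi_1(v).
\end{equation}
Hence the self-adjoint extensions of $\tilde H$ are the operators $H^X$
defined by
\begin{equation}\label{bc}
\binom{\Phi_1(u)}{\Phi_2(u)}\in\Ran\binom{X_1}{X_2},
\end{equation}
where $X_1,X_2$ are $2N\times2N$ matrices with $X_1^*DX_2=X_2^*DX_1$ and
$\Ker X_1\cap\Ker X_2=0$.

The condition $\Phi_1=0$ gives the Friedrichs, or pure A-B, operator $H\ge0$.
It is equivalent to $\nabla u\in L^2$ near the points $z_j$. Since the angular
momenta about $z_j$ lie in $\al_j+\Z$, on a small disc centred at $z_j$ we
have
\begin{equation}\label{hardy}
\int|u|^2|w|^{-2}\le C\int|\nabla u|^2 .
\end{equation}

A \emph{solution} will mean a section satisfying $\Delta u=p^2u$ in $\Omega$
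and square integrable near each $z_j$. Near $z_j$ it has the Fourier--Bessel
expansion
\begin{equation}\label{local}
u=\sum_{n\ge-1}c_nw^{\al_j+n}\,\iota_{\al_j+n}(p^2|w|^2)
+\sum_{n\ge0}d_n\bar w^{\,n-\al_j}\,\iota_{n-\al_j}(p^2|w|^2).
\end{equation}
Here $\iota_\nu(t)=\Gamma(\nu+1)(\sqrt t/2)^{-\nu}I_\nu(\sqrt t)
=1+t/(4\nu+4)+\cdots$ is entire, and
$(c_{-1},c_0,d_0,d_1)=(a_j,b_j',b_j,a_j')$. The series may be differentiated
term by term. Each coefficient is a continuous function of $p$ (including
$p=0$), of $\al$, and of the Cauchy data of $u$ on a fixed small circle.

The form of (\ref{local}) is invariant under the exchange
$z\leftrightarrow\bar z$, $\al\leftrightarrow1-\al$, $a\leftrightarrow b$.
Every computation below therefore has a \emph{mirror version}.

\subsection*{Outgoing solutions}

Let $\RR=\{p\ne0:\Re p\ge0\}$ and $R>R_0:=\max|z_j|$. We call a section
\emph{outgoing} at $p\in\RR$ if, for large $r$,
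\begin{equation}\label{out}
u=\sum_{m\in\Z}C_mK_{m+\beta}(pr)e^{i(m+\beta)\theta}.
\end{equation}
Its \emph{far field} is $f(\theta)=\pi\sum C_me^{i(m+\beta)\theta}$. For
$\Re p>0$, condition (\ref{out}) selects the solutions that are square
integrable at infinity. For $p=-ik$, $k>0$, it is the radiation condition, and
for $p=ik$ it describes an incoming wave.

Convergence of (\ref{out}) implies $C_m=O(C^{|m|}/|m|!)$, so $f$ is entire.
The Laplace integral for $K_\nu$ gives
\[
|(2x/\pi)^{1/2}e^xK_\nu(x)-1|\le C^{1+\nu}|x|^{-1}
\bigl(1+\Gamma(\nu+1)|x|^{-\nu}\bigr)
\qquad(\nu\ge0,\ \Re x\ge0),
\]
and therefore
\begin{equation}\label{far}
u=(2\pi pr)^{-1/2}e^{-pr}\bigl(f(\theta)+O(r^{-1})\bigr).
\end{equation}
Set
\[
\lambda=\tfrac12pe^{-i\theta},\qquad\mu=\tfrac12pe^{i\theta}.
\]
By the recurrence relations for $K_\nu$, the operators $\pa$ and $\bpa$
preserve (\ref{out}) and multiply $f$ by $-\lambda$ and $-\mu$. An outgoing
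solution with $f=0$ vanishes identically, because solutions are real analytic
and $\Omega$ is connected.

We claim that \emph{for $p\in\RR$ and $h\in L^2$ supported in $r\le R$ there
is exactly one outgoing $v$, locally in $\mathcal D(H)$, with
$(p^2-\Delta)v=h$. The map $h\mapsto v$ is bounded into the local energy
space, holomorphic in $p$ near $\RR$, and continuous in $(p,\al)$.}

Put $\nu=|m+\beta|$. The function $K_\nu$ has no zeros in $\RR$
\cite[\S15.7]{W}, and $K_\nu(x)\sim\frac12\Gamma(\nu)(2/x)^\nu$ as
$\nu\to\infty$. So the numbers $\tau_m=-pRK_\nu'(pR)/K_\nu(pR)$ are
holomorphic near $\RR$, and $\tau_m=\nu+O(1)$ locally uniformly. Let $v_m$ be
the coefficient of $e^{i(m+\beta)\theta}$ in $v$ on the circle $r=R$. The
problem is equivalent to
\[
\int_{r<R}(\nabla\bar u\cdot\nabla v+p^2\bar uv)+2\pi\sum_m\tau_m\bar u_mv_m
=\langle u,h\rangle
\]
for all $u$ in the space of sections with $u,\nabla u\in L^2(r<R)$.

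By (\ref{hardy}) this space corresponds to
$\{\psi\in H^1:\psi/|z-z_j|\in L^2\text{ for all }j\}$, which does not depend
on $\al$. The form on the left is coercive up to a compact term. It is
holomorphic in $p$ and norm continuous in $(p,\al)$. By the Fredholm
alternative only uniqueness remains to be shown. For $\Re p>0$ it holds
because $H\ge0$. For imaginary $p$, the Wronskian of the Hankel functions
shows that the numbers $\Im\tau_m$ are non-zero and all have the same sign.
Taking $u=v$ and $h=0$ gives $v_m=0$ for all $m$, hence $v=0$. This proves the
claim.

\subsection*{The Weyl matrix}

For $c=\binom ab\in\C^{2N}$ let
$\phi_c=\sum_j\eta_j(a_jw^{\al_j-1}+b_j\bar w^{-\al_j})$, where $\eta_j$ is a
cut-off equal to 1 near $z_j$ and supported in the disc of (\ref{hardy}).
Apply the claim with $h=(\Delta-p^2)\phi_c$. We obtain a unique outgoing
solution $U(p)c=\phi_c+v$ with $\Phi_1=c$. Thus $U=(U_1,U_2)$ consists of two
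rows of $N$ sections, which correspond to $a$ and $b$. Define
\[
M(p)=D\Phi_2(U(p))=\begin{pmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{pmatrix},
\qquad G=-M_{22},\quad B=M_{21}.
\]
The matrix $M$ is holomorphic near $\RR$. By (\ref{green}),
\[
4\pi\bigl(M(p_2)-M(p_1)^*\bigr)=(\bar p_1^2-p_2^2)\langle U(p_1),U(p_2)\rangle
\qquad(\Re p_1,\Re p_2>0).
\]
Consequently
\begin{equation}\label{mono}
M(\bar p)=M(p)^*,\qquad M'(p)=-\frac p{2\pi}\langle U(p),U(p)\rangle<0
\quad\text{for }p>0.
\end{equation}
Finally, imposing (\ref{bc}) on $v+U(p)c$ gives Krein's formula
\begin{equation}\label{krein}
(H^X+p^2)^{-1}h=v+U(p)T(p)D\Phi_2(v),\qquad
T=X_1(DX_2-MX_1)^{-1}.
\end{equation}
Here $v=(H+p^2)^{-1}h$, $\Re p>0$, and $DX_2-M(p)X_1$ is assumed invertible.

\section{Boundary values of the deficiency functions}

\subsection*{Zero energy}

For $0<p\le1$ the section $v=U(p)c-\phi_c$ satisfies, by (\ref{hardy}),
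\[
\|\nabla v\|^2+p^2\|v\|^2=\langle v,(\Delta-p^2)\phi_c\rangle\le C\|\nabla v\|.
\]
So $\nabla v$ is bounded in $L^2$. By (\ref{hardy}) and the Poincar\'e
inequality, $v$ is bounded in $L^2$ on bounded sets. Every sequence $p\to0$
therefore has a subsequence along which $U(p)c$ converges in
$C^\infty(\Omega)$. The limit $u$ is a harmonic solution with $\Phi_1(u)=c$
and finite Dirichlet integral near infinity, and $M(p)c\to D\Phi_2(u)$. The
Fourier expansion at infinity shows that $u$ is bounded there. We now compute
any section $u$ with these properties.

Let $\Pi_+=\prod(z-z_j)^{\al_j-1}$. Near $z_j$ it behaves as
$\kappa_jw^{\al_j-1}$, where $\kappa_j=\rho_j/\prod_{l\ne j}(z_j-z_l)$.
Dividing by $\Pi_+$ and using Laurent expansions, one sees that the square
integrable holomorphic sections have the basis
\[
h_n=z^n\Pi_+,\qquad 0\le n<N-\beta-1.
\]
Similarly, the antiholomorphic ones have the basis
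$\tilde h_n=\overline{z^n/\Pi}$, $0\le n<\beta-1$. The holomorphic section
\[
q_j=\frac{(\al_j-1)\Pi_+}{\kappa_j(z-z_j)}
\]
has the leading term $\pa w^{\al_j-1}$ at $z_j$. It is square integrable away
from $z_j$.

Introduce the matrices
\begin{gather*}
P_{mn}=\langle h_m,h_n\rangle,\qquad
\tilde P_{mn}=\langle\tilde h_m,\tilde h_n\rangle,\qquad
Q_{mj}=\pv\langle h_m,q_j\rangle,\\
E_{jn}=\kappa_jz_j^n,\qquad \tilde E_{jn}=\bar z_j^{\,n}/\rho_j,\\
L_{jj}=\sum_{l\ne j}\frac{(\al_j-1)(\al_l-1)}{z_j-z_l},\qquad
L_{lj}=\frac{(\al_j-1)\kappa_l}{\kappa_j(z_l-z_j)}\quad(l\ne j).
\end{gather*}
The principal value is taken by removing shrinking discs about the points
$z_j$. The numbers $E_{ln}$ and $L_{lj}$ are the coefficients of $w^{\al_l-1}$
at $z_l$ in $h_n$ and $q_j$. Products over an empty range of $n$ are zero
matrices.

The section $\pa u-\sum a_jq_j$ is holomorphic and square integrable, so it
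equals $\sum\xi_nh_n$ for some vector $\xi$. Apply Stokes' theorem to
$\bar h_m\pa u=\pa(\bar h_mu)$. Infinity does not contribute, since $u$ is
bounded and $h_m=o(r^{-1})$. By (\ref{local}), the only term of $\bar h_mu$
that contributes at $z_j$ is $\bar E_{jm}b_j/\bar w$. Therefore
$Qa+P\xi=-\pi E^*b$, that is,
\begin{equation}\label{grad}
\pa u=\sum_ja_jq_j-\sum_n\bigl(P^{-1}(Qa+\pi E^*b)\bigr)_nh_n .
\end{equation}
The mirror formula gives $\bpa u$. There is no non-zero constant section, so
$u$ is determined by $c$, and the full limit $U(0)c=u$ exists.

The coefficient of $w^{\al_l-1}$ on the left of (\ref{grad}) is $\al_lb_l'$.
Reading it off on the right gives the second block row of $M(0)$. The mirror
formula with $b=0$ gives $M_{11}(0)$, and (\ref{mono}) gives $M_{12}(0)$. We
have proved the following.

\begin{theorem}\label{t1}
The limit $M(0)=\lim_{p\downarrow0}M(p)$ exists and equals
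\begin{equation}\label{M0}
M(0)=\begin{pmatrix}
-\pi\tilde E\tilde P^{-1}\tilde E^*&(L-EP^{-1}Q)^*\\
L-EP^{-1}Q&-\pi EP^{-1}E^*
\end{pmatrix}.
\end{equation}
\end{theorem}

\subsection*{The differential equations}

The entries of $U_2$ have $a=0$. By (\ref{local}), $\pa U_2$ is again a row of
outgoing solutions, with
\[
a=M_{22},\qquad b=0,\qquad (1-\al)a'=p^2/4 .
\]
An outgoing solution is determined by $\Phi_1$. Hence $\pa U_2=U_1M_{22}$ and
$M_{11}M_{22}=p^2/4$. Together with the mirror statement this gives
\begin{equation}\label{susy}
\pa U_2=-U_1G,\qquad\bpa U_1=U_2M_{11},\qquad M_{11}=-\tfrac14p^2G^{-1}.
\end{equation}
In particular $G$ is invertible throughout $\RR$. It is positive definite for
$p>0$, by (\ref{mono}) and (\ref{M0}).

Next consider
\[
\mathcal T=2z\pa-p\pa_p=r\pa_r-p\pa_p-i\pa_\theta .
\]
It preserves the equation $\Delta u=p^2u$ and the form (\ref{out}). Near $z_j$
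write $\mathcal T=2z_j\pa+(2w\pa-p\pa_p)$. The operator in brackets
annihilates $p^2|w|^2$, so it acts on (\ref{local}) by
$c_n\mapsto2(\al_j+n)c_n-pc_n'$ and $d_n\mapsto-pd_n'$. Consequently
$\mathcal TU_2$ is a row of outgoing solutions with
\[
\Phi_1=\binom{-2ZG}{0},\qquad
D\Phi_2=\binom{\frac12p^2Z-pM_{12}'}{-2ZBG-2\al G+pG'}.
\]
It follows that $\mathcal TU_2=-2U_1ZG$. By (\ref{susy}), this identity and
its mirror version can be written as
\begin{equation}\label{Up}
\tfrac12p\pa_pU_2=-U_1(z-Z)G,\qquad
\tfrac12p\pa_pU_1=U_2(\bar z-\bar Z)M_{11}.
\end{equation}
Comparing the values of $D\Phi_2$ in $\mathcal TU_2=-2U_1ZG$ gives
$M_{12}'=\frac12p(Z-G^{-1}ZG)$ and the first equation below. The second
equation follows by taking adjoints and using (\ref{mono}):
\begin{equation}\label{sys}
pG'=2\bigl(\al+[Z,B]\bigr)G,\qquad
B'=\tfrac12p\bigl(\bar Z-G\bar ZG^{-1}\bigr).
\end{equation}
Eliminating $B$ gives (\ref{P}).

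\subsection*{Behaviour at the two ends}

For large $p>0$ we approximate the entries of $U$ by the cut-off one-solenoid
solutions. Their radial parts are
$2\Gamma(\nu)^{-1}(p/2)^\nu K_\nu(p|w|)\eta_j$ with $\nu=1-\al_j$ or
$\nu=\al_j$. These satisfy the equation up to an error $O(e^{-\varepsilon p})$
in $L^2$, for some $\varepsilon>0$. The correction is obtained by applying
$(H+p^2)^{-1}$ to the error. Pairing it with the approximate solutions in
(\ref{green}) shows that its $\Phi_2$ is exponentially small too. Thus
\begin{equation}\label{large}
M(p)=-\Gamma(1-D)\Gamma(D)^{-1}(p/2)^{2D}+O(e^{-\varepsilon p}).
\end{equation}
In particular, with $G_\infty=\Gamma(1-\al)\Gamma(\al)^{-1}(p/2)^{2\al}$,
\begin{equation}\label{cinf}
G_\infty^{-1/2}\,G\,G_\infty^{-1/2}\to1\qquad(p\to\infty).
\end{equation}

For small $p>0$ we use a variational bound. Let $u=U_2b$. Let $y$ be a smooth
section of bounded support that is antiholomorphic near each $z_j$, with
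leading term $b_j\bar w^{-\al_j}$. Stokes' theorem applied to
$\bpa(\bar y\,\pa u)$ gives
\[
\langle\pa y,\pa u\rangle+\tfrac14p^2\langle y,u\rangle=\pi\,b^*Gb .
\]
The same identity holds for $y=u$. By the Schwarz inequality,
\[
\pi\,b^*Gb\le\|\pa y\|^2+\tfrac14p^2\|y\|^2 .
\]

Take $y=\eta(pr)\overline{z^n/\Pi}$ with $0\le n\le N-1$, where $\eta$ is a
cut-off equal to 1 on $[0,1]$. Then $b$ is the vector
$e_n:=(\bar z_j^{\,n}/\rho_j)_j$, and the right side is
$O((p^2+p^{2(\beta-n)})|\log p|)$. Since $G$ is also bounded near $0$,
\begin{equation}\label{czero}
e_n^*G\,e_n=O(p^{2\sigma_n}|\log p|)\quad(p\to0),\qquad
\sigma_n=\min\{1,\max\{0,\beta-n\}\},
\end{equation}
for $n=0,\dots,N-1$. Note that $\sum\sigma_n=\beta$.

\subsection*{Uniqueness}

Let $G_1,G_2$ be positive definite solutions of (\ref{P}) on $]0,\infty[$ that
satisfy (\ref{cinf}) and (\ref{czero}). The trace of (\ref{P}) shows that
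$\log\det G_i$ is affine in $t=\log p$. By (\ref{cinf}),
$\det G_i=\det G_\infty=\mathrm{const}\cdot p^{2\beta}$.

The matrix $V=(e_0,\dots,e_{N-1})$ is invertible, being of Vandermonde type.
Put $\sigma=\diag(\sigma_n)$. The positive matrices
$p^{-\sigma}V^*G_iVp^{-\sigma}$ have constant determinant, and their trace is
$O(|t|)$ as $t\to-\infty$. Their inverses are therefore $O(|t|^{N-1})$. For
$s=G_2G_1^{-1}$ we obtain
\begin{equation}\label{ends}
\log\tr s=O(\log|t|)\quad(t\to-\infty),\qquad
\tr s\to N\quad(t\to+\infty).
\end{equation}

We show that $\log\tr s$ is convex in $t$. Let a dot denote $d/dt$, and put
$A_i=\dot G_iG_i^{-1}$. Then $\dot A_i=p^2[G_iZ^*G_i^{-1},Z]$ and
$\dot s=A_2s-sA_1$, so
\[
\tr\ddot s=\tr\bigl((\dot A_2-\dot A_1)s\bigr)+\tr\bigl((A_2-A_1)\dot s\bigr).
\]
The equations and $\tr s$ are invariant under $G_i\mapsto gG_ig^*$,
$Z\mapsto gZg^{-1}$ with $g$ constant. So at a given $t$ we may assume
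$G_1=1$. At that point $s>0$ and $\dot s^*=(A_2-A_1)s$, whence
\[
\tr\ddot s=p^2\tr\bigl([Z,s]^*s^{-1}[Z,s]\bigr)+\tr(\dot s^*s^{-1}\dot s)
\ \ge\ \frac{|\tr\dot s|^2}{\tr s}.
\]
The last step is the Schwarz inequality. This proves the convexity.

A convex function satisfying (\ref{ends}) is constant, so $\tr s=N$. Also
$\det s=1$, and $s$ is similar to a positive matrix. The inequality between
the arithmetic and geometric means forces $s=1$. We summarize.

\begin{theorem}\label{t2}
For $p\in\RR$,
\[
M(p)=\begin{pmatrix}-\frac14p^2G(p)^{-1}&B(\bar p)^*\\B(p)&-G(p)\end{pmatrix}.
\]
On $]0,\infty[$, $G$ is the only positive definite solution of (\ref{P}) that
satisfies (\ref{cinf}) and (\ref{czero}), and
\[
B(p)=\frac12\int_p^\infty(G\bar ZG^{-1}-\bar Z)(x)\,x\,dx .
\]
This solution of (\ref{sys}) continues to all of $\RR$ without singularities,
and $\det G=\det G_\infty$.
\end{theorem}

\section{Spectrum and eigenspaces}

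We begin with a positive energy $k^2$. Consider solutions with the asymptotics
\begin{equation}\label{asy}
e^{-i\beta\theta}u=(2\pi kr)^{-1/2}
\Bigl(e^{i(kr-\pi/4)}g_+(\theta)+e^{-i(kr-\pi/4)}g_-(\theta+\pi)\Bigr)
+O(r^{-3/2}),
\end{equation}
which we assume may be differentiated in $r$. For two such solutions, Green's
formula on a large disc gives
\begin{equation}\label{flux}
4\pi^2\{u,v\}=i\langle g_+^u,g_+^v\rangle-i\langle g_-^u,g_-^v\rangle ,
\end{equation}
with scalar products in $L^2([0,2\pi])$.

Suppose $p=\pm ik$ and $(DX_2-M(p)X_1)\xi=0$. Then $u=U(p)X_1\xi$ satisfies
(\ref{bc}), so $\{u,u\}=0$. One of $g_\pm^u$ is zero by (\ref{far}), and
(\ref{flux}) shows that the other is zero as well. Thus $u=0$, so
$X_1\xi=X_2\xi=0$ and $\xi=0$. Hence $T(\pm ik)$ exists.

By (\ref{krein}), $\langle h,(H^X+p^2)^{-1}h\rangle$ then extends continuously
to $p=\pm ik$ whenever $h$ has compact support. So the spectrum in
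$]0,\infty[$ is purely absolutely continuous \cite[Theorem XIII.20]{RS}. The
absolutely continuous spectrum of $H$ is $[0,\infty[$ \cite{CF}, and a finite
rank change of the resolvent preserves it.

For $p>0$, the eigenfunctions with eigenvalue $-p^2$ are the sections
$U(p)X_1\xi$ with $\xi\in\Ker(DX_2-M(p)X_1)$. Consider the Hermitian matrix
\[
F(p)=X_1^*DX_2-X_1^*M(p)X_1,\qquad p\ge0.
\]
We have $DX_2\Ker X_1\subset\Ker X_1^*$, and the two spaces have the same
dimension. If $F(p)\xi=0$, there is thus $\xi_0\in\Ker X_1$ with
$(DX_2-MX_1)\xi=DX_2\xi_0=(DX_2-MX_1)\xi_0$. This gives the direct sum
\[
\Ker F(p)=\Ker X_1\dotplus\Ker(DX_2-M(p)X_1).
\]
So the multiplicity of $-p^2$ is the nullity of $F(p)$ on $(\Ker X_1)^\perp$.
On that space the eigenvalues of $F(p)$ are continuous for $p\ge0$. They are
strictly increasing by (\ref{mono}) and eventually positive by (\ref{large}).
Each negative one therefore crosses zero exactly once.

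Finally, a square integrable harmonic section has finite Dirichlet integral
near infinity, so it equals $U(0)\Phi_1(u)$. We arrive at the following
description.

\begin{theorem}\label{t3}
Every $H^X$ has absolutely continuous spectrum $[0,\infty[$, no singular
continuous spectrum and no positive eigenvalues. Counted with multiplicity,
its negative eigenvalues are as many as those of the matrix
\[
X_1^*DX_2-X_1^*M(0)X_1,
\]
where $M(0)$ is given by (\ref{M0}). They are the numbers $-p^2$ with $p>0$
and $\det(DX_2-M(p)X_1)=0$. For $p\ge0$, the space $\Ker(H^X+p^2)$ consists of
the sections $U(p)X_1\xi$ with $(DX_2-M(p)X_1)\xi=0$; when $p=0$, only the
square integrable ones are retained.
\end{theorem}

For $N=1$ we have $M(0)=0$. The condition $\Phi_1=\Lambda\Phi_2$ then gives as
many bound states as $D\Lambda$ has negative eigenvalues, which is the
criterion of \cite{DS}. In particular, one solenoid with $\Phi_2=0$ has no
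bound state.

Two solenoids with $\Phi_2=0$ have exactly two negative eigenvalues, whatever
their fluxes and their distance. By mirror symmetry we may assume
$\beta\ge1$. Then $M_{22}(0)=0$ and $M_{21}(0)=L$, with
\[
\det L=\frac{\gamma(1-\gamma)}{(z_1-z_2)^2}\ne0,\qquad
\gamma=(1-\al_1)(1-\al_2).
\]
So $F(0)=-M(0)$ is invertible and has a two-dimensional isotropic subspace.
Its signature is therefore $(2,2)$.

\subsection*{The eigenfunctions}

The sections $U(0)c$ are given by (\ref{grad}) and its mirror version. For
$p\in\RR$, let the row vector $f(\theta;p)$ be the far field of $U_2$. By
(\ref{susy}), the far field of $U_1$ is $\lambda fG^{-1}$. Inserting
$K_\nu(x)=\frac12\int e^{-x\cosh s-\nu s}ds$ in (\ref{out}), we get for $p>0$
and $r>R_0$
\begin{equation}\label{somm}
U_2=\frac1{2\pi}\int_{-\infty}^\infty e^{-pr\cosh s}f(\theta+is;p)\,ds,
\qquad U_1=-\pa U_2\,G^{-1}.
\end{equation}
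This determines $U$ in $\Omega$ by real analytic continuation. For the
eigenfunctions it thus suffices to find $f$ up to a scalar factor.

Regard $\lambda,\mu$ as independent complex variables, so that
$p^2=4\lambda\mu$. The operator $\mathcal T$ acts on far fields as
$-2\lambda\pa_\lambda$. The identity $\mathcal TU_2=-2U_1ZG$ and its mirror
version show that $y=f$ satisfies
\begin{equation}\label{lm}
\pa_\lambda y=y\,G^{-1}ZG,\qquad\pa_\mu(yG^{-1})=y\bar ZG^{-1}.
\end{equation}
Since $\pa_\theta=i(\mu\pa_\mu-\lambda\pa_\lambda)$, these equations imply
\begin{equation}\label{lin}
\pa_\theta y=y\,\mathcal A,\qquad
\mathcal A=\frac{ip}2\Bigl(G^{-1}G'+e^{i\theta}\bar Z-e^{-i\theta}G^{-1}ZG\Bigr).
\end{equation}
Let $Y(\theta',\theta)$ be the matrix solution of (\ref{lin}) with
$Y(\theta',\theta')=1$, and put
\begin{equation}\label{J}
J(\theta',\theta)=Y(\theta',\theta+2\pi)-Y(\theta',\theta).
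\end{equation}

We claim that \emph{(\ref{lin}) has $N-1$ linearly independent $2\pi$-periodic
solutions.} Consider the row of one-forms
\[
\omega=e^{\lambda z+\mu\bar z}(\pa U_2\,dz+\mu U_2\,d\bar z).
\]
Write $C_Z=G^{-1}ZG$ and $W=\lambda\pa_\lambda U_2=\frac12p\pa_pU_2$. By
(\ref{susy}) and (\ref{Up}),
\[
W=\pa U_2\,(z-C_Z),\qquad\bpa W=\lambda\mu\,U_2\,(z-C_Z).
\]
Comparing the coefficients of $dz$ and $d\bar z$, we find
\[
\lambda(\pa_\lambda\omega-\omega C_Z)=d\bigl(e^{\lambda z+\mu\bar z}W\bigr).
\]
The mirror form of $\omega$ is $\omega_1=-\lambda\omega G^{-1}$. It satisfies
\[
\mu(\pa_\mu\omega_1-\omega_1G\bar ZG^{-1})
=d\bigl(e^{\lambda z+\mu\bar z}\,\tfrac12p\pa_pU_1\bigr).
\]

By (\ref{Up}), $\pa_pU$ vanishes at every $z_j$. By (\ref{local}), $\omega$ is
integrable along segments ending at these points. So the integral $y$ of
$\omega$ over a segment in $\Omega$ joining two solenoids, with any fixed
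branch of $\chi$, satisfies (\ref{lm}). Hence it satisfies (\ref{lin}), and it
is periodic in $\theta$.

To obtain independent solutions, fix $p$ and let $\mu\to\infty$ along a ray on
which the numbers $\Re(\mu\bar z_j)$ are distinct. Label the solenoids so that
these numbers increase with $j$. For $j=2,\dots,N$ let $y_j$ be the integral
from $z_{j-1}$ to $z_j$; no other solenoid lies on this segment. All entries
of $y_j$ are $O(|\mu e^{\mu\bar z_j}|)$. The $j$-th entry of $U_2$ has the
leading term $\bar w^{-\al_j}$ at $z_j$. By Watson's lemma, the $j$-th entry
of $y_j$ is asymptotic to a non-zero multiple of
$|\mu|^{\al_j}e^{\mu\bar z_j}$. So $y_j$ is not a combination of
$y_2,\dots,y_{j-1}$, and the claim follows.

The solution $f$ is non-zero and $f(\theta+2\pi)=e^{2\pi i\beta}f(\theta)$. If
$\beta\notin\Z$, then $f$ and the periodic solutions form a basis. Hence $J$
has rank one and its rows are multiples of $f$. Formula (\ref{rank1}) below
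shows that this is also true for $\beta\in\Z$. In (\ref{somm}) one may
therefore use any non-zero row of $J$, up to normalization.

\section{Scattering}

In the gauge of (\ref{formal}), the wave operators
$W_\pm=\text{s-}\lim_{t\to\pm\infty}e^{itH^X}e^{it\Delta}$ exist and are
complete. For $H$ this is proved in \cite{CF}. It passes to every $H^X$ by the
Kato--Birman theorem \cite[Theorem XI.9]{RS}, since the resolvent difference
has finite rank. We compute $S=W_+^*W_-$.

Fix $k>0$ and put $p=-ik$ and $\varphi=\theta-\theta'$. With $\nu=|m+\beta|$,
the section
\[
u^0_m=(-1)^me^{-i\pi\nu/2}J_\nu(kr)e^{i(m+\beta)\theta}
\]
is defined for $r>R_0$; here $J_\nu$ is the Bessel function. It satisfies
(\ref{asy}) with $g_-=e^{im\theta}$ and $g_+=e^{i\pi(m-\nu)}e^{im\theta}$.
Summing over $m$, the map $g_-\mapsto g_+$ has the familiar one-solenoid
kernel
\begin{equation}\label{Sbeta}
S_\beta(\theta,\theta')=\cos(\pi\beta)\,\delta(\varphi)
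-\frac i\pi\sin(\pi\beta)\,\pv\frac{e^{-i\lfloor\beta\rfloor\varphi}}{1-e^{i\varphi}} .
\end{equation}

Cut $u^0_m$ off inside $r<R$, so that it vanishes near $r\le R_0$, and add the
outgoing correction constructed in Section~2. By linearity we obtain, for each
trigonometric polynomial $g$, a solution $v[g]$ with $\Phi_1=0$ and $g_-=g$.
Let $S_0g$ be its $g_+$. The source term for the $m$-th correction is
$O(C^{|m|}/|m|!)$. The $n$-th far-field coefficient of a correction is
$O(C^{|n|}/|n|!)$ times the norm of its source. Hence \emph{$S_0-S_\beta$ has
a smooth kernel.} The solution with $g_-=g$ that satisfies (\ref{bc}) is
\begin{equation}\label{uX}
u[g]=v[g]+U(p)T(p)D\Phi_2(v[g]).
\end{equation}
Let $S(k)g$ be its $g_+$.

We first check that $S(k)$ is the scattering matrix. For
$a\in C_0^\infty(]0,\infty[)$ put
\[
\Psi(t)=\int e^{-itk^2}a(k)\,e^{-i\chi}u[g]\,k\,dk .
\]
Since $\chi=\beta\theta+O(r^{-1})$, the function $e^{-i\chi}u[g]$ is the sum of
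the two explicit terms in (\ref{asy}) and a remainder bounded in $L^2$,
locally uniformly in $k$. By Plancherel's theorem in $r$, $\Psi(t)$ lies in
$\mathcal D(H^X)$ and solves the Schr\"odinger equation.

The contribution of the remainder tends to zero as $|t|\to\infty$, by the
Riemann--Lebesgue lemma. The contribution of $g_\pm$ is a free one-dimensional
wave packet in $r$, and it tends to zero in $L^2(r>0)$ as $t\to\mp\infty$. The
same applies to the free solutions
$(2\pi)^{-1}\int e^{ikr\cos\varphi}g(\theta')d\theta'$, for which $g_+=g_-=g$.
So, in the momentum representation,
$W_-(a\,g)=\Psi(0)=W_+(a\,S(k)g)$. This shows that $S$ is multiplication by
$S(k)$.

\subsection*{Computation of the kernel}

Introduce the column vector
\[
\tilde f(\theta)=G(p)^{-1}f(\theta-\pi;\bar p)^* .
\]
From (\ref{lin}) and $G(\bar p)^*=G(p)$ we get
\[
\pa_\theta\tilde f=-\mathcal A\tilde f,\qquad
\tilde f(\theta+2\pi)=e^{-2\pi i\beta}\tilde f(\theta).
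\]
By (\ref{far}), the row $U(p)$ has $g_-=0$ and
\begin{equation}\label{gplus}
g_+=ie^{-i\beta\theta}f(\theta)\,(\lambda G^{-1},\,1).
\end{equation}
For the row $U(\bar p)$ we have $g_+=0$, and $g_-(\theta+\pi)$ is
$-ie^{-i\beta\theta}$ times its far field. Apply (\ref{flux}) to $U(\bar p)$
and $v[g]$. With $\mu'=\frac12pe^{i\theta'}$, the result is
\begin{equation}\label{recip}
D\Phi_2(v[g])=\frac1{4\pi^2}\int_0^{2\pi}e^{i\beta(\theta'-\pi)}
\binom{-\mu'}{G}\tilde f(\theta')\,g(\theta')\,d\theta' .
\end{equation}

The operator $\pa$ multiplies both $g_+$ and $g_-$ by $-\lambda$. By
(\ref{local}), $\pa v[g]$ is a solution with $b=0$, and its $a$ is the lower
block of $D\Phi_2(v[g])$. By uniqueness of outgoing solutions,
\[
\pa v[g]=v[-\lambda g]+U_1\,\al\,b'(v[g]).
\]
Compare $g_+$ on the two sides, using (\ref{gplus}) and (\ref{recip}). This
gives the identity of distributions
\begin{equation}\label{comm}
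(1-e^{i\varphi})S_0(\theta,\theta')
=-\frac i{4\pi^2}\,e^{-i\beta(\varphi+\pi)}f(\theta)\tilde f(\theta').
\end{equation}

Since $S_0-S_\beta$ is smooth, two conclusions follow from (\ref{Sbeta}) and
(\ref{comm}). First, $S_0$ is $\cos(\pi\beta)\delta(\varphi)$ plus the
principal value of the right side of (\ref{comm}) divided by $1-e^{i\varphi}$.
Second, setting $\theta=\theta'$,
\begin{equation}\label{norm}
f(\theta)\tilde f(\theta)=4\pi e^{i\pi\beta}\sin(\pi\beta)
=-2\pi i\,(e^{2\pi i\beta}-1).
\end{equation}

It remains to eliminate $f$ and $\tilde f$. For each solution $y$ of
(\ref{lin}), the number $y\tilde f$ is independent of $\theta$. Assume first
that $\beta\notin\Z$. We assert that
\[
(y\tilde f)\,f(\theta)=-2\pi i\,\bigl(y(\theta+2\pi)-y(\theta)\bigr).
\]
For $y=f$ this is (\ref{norm}). For periodic $y$ we have
$y\tilde f=e^{-2\pi i\beta}y\tilde f$, so both sides vanish. These solutions
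form a basis, so the assertion holds for all $y$. Applied to the rows of
$Y(\theta',\cdot)$, it gives
\begin{equation}\label{rank1}
\tilde f(\theta')f(\theta)=-2\pi i\,J(\theta',\theta).
\end{equation}

By Section~2, $f$ and $G$ are continuous in $(p,\al)$, and by Cauchy's formula
so is $G'$. Both sides of (\ref{rank1}) are thus continuous in $\al$, and the
identity holds for $\beta\in\Z$ too. Both sides are also holomorphic in $p$,
so it holds throughout $\RR$. As $f$ and $\tilde f$ never vanish, $J$ always
has rank one. This completes the description of the eigenfunctions in
Section~4.

Substituting (\ref{gplus}), (\ref{recip}), (\ref{comm}) and (\ref{rank1}) into
(\ref{uX}), we obtain the final formula.

\begin{theorem}\label{t4}
For all $N$, all positions, all fluxes $\al_j\in\,]0,1[$ and all boundary
conditions (\ref{bc}), the scattering is asymptotically complete. For every
$k>0$ the scattering matrix has the kernel
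\begin{equation}\label{S}
S(k;\theta,\theta')=\cos(\pi\beta)\,\delta(\varphi)
+\frac{e^{-i\beta(\varphi+\pi)}}{2\pi}\,
\tr\Bigl\{J(\theta',\theta)\Bigl(\pv\frac1{e^{i\varphi}-1}
+\Xi(\theta,\theta')\Bigr)\Bigr\},
\end{equation}
where $\varphi=\theta-\theta'$ and
\[
\Xi(\theta,\theta')=\Bigl(\tfrac12pe^{-i\theta}G^{-1},\ 1\Bigr)\,
X_1(DX_2-MX_1)^{-1}\binom{-\frac12pe^{i\theta'}}{G}.
\]
Here $p=-ik$, the matrices $G$ and $M$ are those of Theorem~\ref{t2}, and $J$
is defined by (\ref{lin}) and (\ref{J}).
\end{theorem}

We note three special cases.

\medskip\noindent(i) If $N=1$ and $z_1=0$, then $G=G_\infty$, $B=0$,
$\mathcal A=i\al$ and $J=e^{i\al\varphi}(e^{2\pi i\al}-1)$. Formula (\ref{S})
becomes the scattering matrix of \cite{DS}. Only the phases of the two
off-diagonal entries differ, because we use plane waves and \cite{DS} uses the
basis $J_1(kr)e^{-i\theta}$, $J_0(kr)$.

\medskip\noindent(ii) If $X_1=0$ (the pure A-B effect), then $\Xi=0$. For
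$\theta\ne\theta'$ the differential cross-section of $N$ solenoids is
\[
\frac{d\sigma}{d\theta}=\frac{2\pi}k|S(k;\theta,\theta')|^2
=\frac{|\tr J(\theta',\theta)|^2}{8\pi k\,\sin^2(\varphi/2)} .
\]

\medskip\noindent(iii) Let $N=2$, $z_{1,2}=\pm d/2$ with $d>0$, and
$\al_1=\al_2$. By uniqueness, $G$ commutes with the exchange of the two
solenoids. Since its determinant is known,
\[
G=G_\infty\begin{pmatrix}\cosh\vartheta&-\sinh\vartheta\\
-\sinh\vartheta&\cosh\vartheta\end{pmatrix}.
\]
Theorem~\ref{t2} then reads
\[
\vartheta''+\frac{\vartheta'}p=\frac{d^2}2\sinh2\vartheta,\qquad
\vartheta(\infty)=0,\qquad
\vartheta\sim2\min\{\al_1,1-\al_1\}\log\frac1p\quad(p\to0).
\]
This is the Painlev\'e III transcendent studied in \cite{MTW}.

\section{Conclusions}

The one-solenoid solution of \cite{DS} has a complete counterpart for any
finite system of solenoids. The powers $(p/2)^{2\al}$ are replaced by the
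matrix $G(p)$, and the angular factor $e^{i\al\theta}$ by a solution of the
linear system (\ref{lin}). The boundary conditions enter only through linear
algebra in dimension $2N$. The number of negative eigenvalues does not require
$G$ at all, only the integrals in (\ref{M0}).

For $N\ge2$, the word ``solution'' means a reduction to a uniquely solvable
boundary value problem for an ordinary differential equation, followed by a
linear system. Case (iii) shows that Painlev\'e transcendents already occur
for two equal fluxes.

Two matters are not treated here. Ordinary point interactions, for which
$\al_j\in\Z$, are excluded from the system. We have also not addressed the
conjecture in \cite{DS} on obtaining the boundary conditions as limits of
solenoids of finite size.

\end{document}
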